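\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\lt}{\lambda_\theta}
\newcommand{\ri}{{\mathrm{i}}}
\newcommand{\Rt}{\mathbb{R}^d_\theta}
\newcommand{\Bs}{B^s_{p,q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nemytskij operators via Chebyshev polynomials]{Nemytskij operators on noncommutative Euclidean spaces via Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

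\begin{document}

\begin{abstract}
McDonald proved that smooth functions act in a locally Lipschitz way on the bounded self-adjoint elements of the Besov spaces $\Bs(\Rt)$ of a noncommutative Euclidean space. We give a short proof, valid for every $\theta$, all $s>0$ and all $p,q\in[1,\infty]$. It combines a Chebyshev expansion with the fact that a polynomial of degree $n$ enlarges frequencies by a factor of at most $n$. No pseudodifferential operators, paraproducts or double operator integrals are needed. The resulting Lipschitz constant grows only linearly with the Besov norms of the arguments.
\end{abstract}

\maketitle

\section{Introduction}
The noncommutative Euclidean space $\Rt$ is a deformation of $\Rl^d$ in which the commutators of the coordinates are prescribed by a real antisymmetric matrix $\theta$. Its bounded ``functions'' form a von Neumann algebra $L_\infty(\Rt)$. A nonlinear term $F(u)$ in a differential equation on $\Rt$ is therefore defined by functional calculus, and to solve the equation by iteration one needs Lipschitz estimates for the Nemytskij operator $u\mapsto F(u)$.

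The central theorem of McDonald's paper \cite[Theorems 6.8 and 6.9]{McD} supplies these estimates. It says that if $F$ is smooth and $s>0$, then $u\mapsto F(u)-F(0)$ is a locally Lipschitz map from the self-adjoint part of $\Bs(\Rt)\cap L_\infty(\Rt)$ to $\Bs(\Rt)\cap L_\infty(\Rt)$. For the commutative theory, which goes back to Peetre and Meyer, see \cite[Chapter 5]{RS}.

The proof in \cite{McD} has several layers. A class of two-sided pseudodifferential operators of type $S^0_{1,1}$ is shown to be bounded on Besov spaces by real interpolation. Double operator integrals and an iterated Duhamel formula then express $F(u)$ through such operators, and a Bony decomposition is used to pass to differences. Chen and Hong \cite{CH} later bounded $F(u)$ for much rougher $F$, using difference characterisations of Besov spaces, multiple operator integrals, a quantum chain rule and nonlinear interpolation. Here we prove McDonald's theorem directly from the definition of the Besov norm.

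\subsection{Motivation: Functions of band matrices}
A polynomial of degree $n$ in a matrix of bandwidth $\sigma$ has bandwidth at most $n\sigma$. Demko, Moss and Smith \cite{DMS} and Benzi and Golub \cite{BG} combined this observation with polynomial approximation to prove off-diagonal decay for functions of band matrices. We borrow their idea, with frequency support in place of bandwidth.

An element of a Besov space need not have bounded frequency support, but it is well approximated by elements which do. This description of Besov spaces is classical \cite{Nik}, and Gr\"ochenig and Klotz \cite{GK} used it to treat products and inverses in Banach algebras with an action of $\Rl^d$. We join the two ideas by letting the approximation depend on the degree. To estimate a polynomial of degree $n$ in $u$ at frequency $2^j$, we cut $u$ off at a frequency of order $2^j/n$. The polynomial of the truncation contributes nothing at frequency $2^j$, so only the truncation error is left. Lowering the cutoff by a factor of $n$ costs $n^s$ in the Besov norm, and the smoothness of $F$ pays for this.

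A related approach to smooth functional calculus is that of Blackadar and Cuntz \cite{BC} and Kissin and Shulman \cite{KS}. There one starts from a Leibniz-type product estimate in a Banach algebra and deduces polynomial growth of $e^{\ri tu}$. Proposition \ref{key} is the counterpart of that growth bound, but it needs no Besov product estimate and it treats differences directly.

\subsection{The role of noncommutativity}
Controlling the truncation error requires Lipschitz estimates for polynomials of noncommuting operators, with constants of polynomial growth in the degree. Expanding in monomials would lose an exponential factor. We use instead the Chebyshev polynomials of the second kind, which are uniformly bounded on $[-\frac12,\frac12]$ and satisfy
\[
    U_n(a)-U_n(b)=2\sum_{k+l=n-1}U_k(a)(a-b)U_l(b).
\]
This identity is well known; in free probability it is the formula for the free difference quotient of $U_n$. The finite sum takes the place of all the operator integrals, and it works equally well for every $p\in[1,\infty]$.

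\subsection{Main results}
The notation is explained in Sections \ref{prelim} and \ref{lp}.
\begin{theorem*}
Let $s>0$, $p,q\in[1,\infty]$ and $F\in C^\infty(\Rl)$. If $u,v\in\Bs(\Rt)\cap L_\infty(\Rt)$ are self-adjoint and $\|u\|_\infty,\|v\|_\infty\leq R$, then
\begin{align*}
    \|F(u)-F(v)\|_\infty&\leq C\|u-v\|_\infty,\\
    \|F(u)-F(v)\|_{\Bs}&\leq C\Big(\|u-v\|_{\Bs}+\|u-v\|_\infty\big(\|u\|_{\Bs}+\|v\|_{\Bs}\big)\Big).
\end{align*}
The constant $C$ depends only on $F$, $R$, $s$ and the Littlewood-Paley cutoff.
\end{theorem*}
This contains \cite[Theorems 6.8 and 6.9]{McD}; see Corollary \ref{mcdonald}. The proof uses only that $F\in C^N(\Rl)$ for an integer $N>s+\frac52$. We do not recover the weaker assumptions on $F$ under which \cite{CH} bounds $F(u)$.

When $s>d/p$ or $\det(\theta)\neq0$, the $L_\infty$ norms can be dropped (Corollary \ref{no_linfty}). The summary in the introduction of \cite{McD}, unlike the theorem in its Section 6, omits $\|u-v\|_\infty$ from the right hand side for all parameters. Remark \ref{counterexample} shows that this term cannot be omitted in general.

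\subsection{Outline of this paper}
\begin{itemize}
    \item Section \ref{prelim} lists the standard facts about $\Rt$ that we use.
    \item Section \ref{lp} defines the Besov spaces and proves two lemmas on frequency truncation.
    \item Section \ref{nemytskij} proves the theorem and then discusses the $L_\infty$ norm.
\end{itemize}

\section{Preliminaries}\label{prelim}
We refer to \cite{GJP,MSX} for $\Rt$ and to \cite{PX} for noncommutative $L_p$-spaces.

\subsection{Definition of $\Rt$}
Fix a real antisymmetric $d\times d$ matrix $\theta$. The von Neumann algebra $L_\infty(\Rt)$ is generated by the unitaries
\[
    (\lt(t)\eta)(y)=e^{\ri(t,y)}\eta(y-\tfrac12\theta t),\quad \eta\in L_2(\Rl^d),\ t\in\Rl^d,
\]
which satisfy $\lt(t)\lt(t')=e^{\frac{\ri}{2}(t,\theta t')}\lt(t+t')$. The Schwartz space $\Sc(\Rt)$ consists of the operators $\lt(f)=\int f(t)\lt(t)\,dt$ with $f\in\Sc(\Rl^d)$, and $\Sc'(\Rt)$ is its dual. The formula $\tau(\lt(f))=(2\pi)^df(0)$ determines a faithful normal semifinite trace. The associated Banach spaces $L_p(\Rt)$, $1\leq p\leq\infty$, embed continuously in $\Sc'(\Rt)$, and
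\begin{equation}\label{holder}
    \|awb\|_p\leq\|a\|_\infty\|w\|_p\|b\|_\infty.
\end{equation}

\subsection{Translations and multipliers}
Conjugation by the translations of $L_2(\Rl^d)$ defines a group $\{T_x\}_{x\in\Rl^d}$ of trace-preserving $*$-automorphisms of $L_\infty(\Rt)$, with $T_x\lt(t)=e^{\ri(x,t)}\lt(t)$. If $\psi(\xi)=\int K(x)e^{\ri(x,\xi)}\,dx$ with $K\in\Sc(\Rl^d)$, then the multiplier with symbol $\psi$ and kernel $K$ is
\begin{equation}\label{multiplier}
    \psi(D)u=\int_{\Rl^d}K(x)T_xu\,dx,\quad u\in L_p(\Rt).
\end{equation}
This is a Bochner integral for $p<\infty$ and a strong operator integral for $p=\infty$. We have $\|\psi(D)u\|_p\leq\|K\|_1\|u\|_p$ and $\psi(D)\lt(f)=\lt(\psi f)$, and $\psi(D)$ extends to $\Sc'(\Rt)$ by duality.

\section{Littlewood-Paley theory for $\Rt$}\label{lp}
Fix a smooth real radial function $\varphi$ on $\Rl^d$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put
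\[
    S_j=\varphi(2^{-j}D)\quad(j\geq0),\qquad S_j=0\quad(j<0),\qquad \Delta_j=S_j-S_{j-1}\quad(j\in\Itgr).
\]
For $j\geq 0$ these are the operators of \cite{McD}, in whose notation $\varphi=\Phi+\Psi$. The kernel of $\varphi(D)$ is real, so each $S_j$ preserves self-adjointness. Let $\kappa\geq1$ be the $L_1$ norm of that kernel. By scaling,
\begin{equation}\label{kappa}
    \|S_ju\|_p\leq\kappa\|u\|_p,\qquad\|\Delta_ju\|_p\leq2\kappa\|u\|_p,\qquad 1\leq p\leq\infty.
\end{equation}
From now on $s>0$ and $p,q\in[1,\infty]$.

\begin{definition}
The Besov space $\Bs(\Rt)$ consists of those $u\in\Sc'(\Rt)$ for which
\[
    \|u\|_{\Bs}:=\big\|\{2^{js}\|\Delta_ju\|_p\}_{j\geq0}\big\|_{\ell_q}<\infty.
\]
We write $\|u\|_{\Bs\cap L_\infty}=\|u\|_{\Bs}+\|u\|_\infty$.
\end{definition}

The next two lemmas are standard in substance (compare \cite[Section 5]{GK}). The first measures the error made by truncating $m$ dyadic steps too early.

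\begin{lemma}\label{tail}
The space $\Bs(\Rt)$ embeds continuously in $L_p(\Rt)$. For $u\in\Bs(\Rt)$ and every integer $m\geq0$,
\[
    \big\|\{2^{js}\|u-S_{j-m}u\|_p\}_{j\geq0}\big\|_{\ell_q}\leq\frac{2^{ms}}{2^s-1}\|u\|_{\Bs}.
\]
\end{lemma}
\begin{proof}
Since $\|\Delta_ju\|_p\leq2^{-js}\|u\|_{\Bs}$, the series $\sum_j\Delta_ju$ converges absolutely in $L_p(\Rt)$. Its sum is $u$, because $S_ju\to u$ in $\Sc'(\Rt)$. This gives the embedding, and also
\[
    2^{js}\|u-S_{j-m}u\|_p\leq2^{ms}\sum_{l=1}^\infty2^{-ls}\cdot2^{(j-m+l)s}\|\Delta_{j-m+l}u\|_p.
\]
Now take the $\ell_q$ norm in $j$ and use the triangle inequality.
\end{proof}

The second lemma says that frequencies add under multiplication.

\begin{lemma}\label{support}
Let $r\geq1$ and $m$ be integers with $2^m\geq4r$. For all $u_1,\ldots,u_r\in L_\infty(\Rt)$ and $j\geq0$,
\[
    \Delta_j\big((S_{j-m}u_1)\cdots(S_{j-m}u_r)\big)=0.
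\]
\end{lemma}
\begin{proof}
The product is zero if $j<m$, so assume $j\geq m$. Let $\psi,K$ be the symbol and kernel of $\Delta_j$, and let $\chi,L$ be those of $S_{j-m}$. Each $T_x$ is multiplicative. By \eqref{multiplier} and Fubini's theorem, the left hand side therefore equals
\[
    \int_{\Rl^{rd}}H(y)\,(T_{y_1}u_1)\cdots(T_{y_r}u_r)\,dy,\quad\text{where}\quad H(y)=\int_{\Rl^d}K(x)\prod_{k=1}^rL(y_k-x)\,dx.
\]
The scalar function $H$ is integrable, and
\[
    \int_{\Rl^{rd}}H(y)e^{\ri\sum_k(y_k,\xi_k)}\,dy=\psi(\xi_1+\cdots+\xi_r)\chi(\xi_1)\cdots\chi(\xi_r).
\]
If every $\chi(\xi_k)$ is nonzero, then $|\xi_1+\cdots+\xi_r|\leq r2^{j-m+1}\leq2^{j-1}$, and $\psi$ vanishes on this ball. Thus the Fourier transform of $H$ is zero, and so $H=0$.
\end{proof}

\begin{remark}
Although we will not need it, the product estimate \cite[Corollary 5.4]{McD} follows at once, by the usual argument for approximation spaces (compare \cite[Section 4]{GK}). Lemma \ref{support} gives
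\[
    \Delta_j(uv)=\Delta_j\big((u-S_{j-3}u)v+(S_{j-3}u)(v-S_{j-3}v)\big),
\]
and Lemma \ref{tail} then yields $\|uv\|_{\Bs}\lesssim_{s,\kappa}\|u\|_{\Bs}\|v\|_\infty+\|u\|_\infty\|v\|_{\Bs}$.
\end{remark}

\section{Nemytskij operators on $\Rt$}\label{nemytskij}

\subsection{Chebyshev polynomials}
The Chebyshev polynomial of the second kind $U_n$ has degree $n$ and satisfies
\[
    U_n(\cos\omega)=\frac{\sin((n+1)\omega)}{\sin\omega},\qquad\sum_{n=0}^\infty U_n(t)z^n=\frac1{1-2tz+z^2}\quad(-1\leq t\leq1,\ |z|<1).
\]
The first formula shows that $|U_n|\leq2$ on $[-\frac12,\frac12]$. Hence $\|U_n(a)\|_\infty\leq2$ whenever $a=a^*$ and $\|a\|_\infty\leq\frac12$.

\begin{lemma}\label{chebyshev}
Let $a,b,a',b'\in L_p(\Rt)\cap L_\infty(\Rt)$ be self-adjoint, with $L_\infty$ norms at most $\frac12$. Put $h=a-b$ and $h'=a'-b'$. Then for $n\geq1$,
\begin{equation}\label{first}
    \|U_n(a)-U_n(b)\|_p\leq8n\|h\|_p
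\end{equation}
and
\begin{equation}\label{second}
\begin{split}
    &\big\|\big(U_n(a)-U_n(b)\big)-\big(U_n(a')-U_n(b')\big)\big\|_p\\
    &\qquad\leq16n^2\Big(\|h-h'\|_p+\|h\|_\infty\big(\|a-a'\|_p+\|b-b'\|_p\big)\Big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
For $|z|<1$ let $G_a=(1-2az+z^2)^{-1}=\sum_nU_n(a)z^n$. Comparing coefficients of $z^n$ in the resolvent identity $G_a-G_b=2zG_ahG_b$ gives
\begin{equation}\label{identity}
    U_n(a)-U_n(b)=2\sum_{k+l=n-1}U_k(a)\,h\,U_l(b).
\end{equation}
By \eqref{holder}, each of the $n$ summands has $L_p$ norm at most $4\|h\|_p$. This proves \eqref{first}.

For \eqref{second}, subtract from \eqref{identity} the same identity for $a'$ and $b'$. The difference of corresponding summands is
\[
    \big(U_k(a)-U_k(a')\big)hU_l(b)+U_k(a')h\big(U_l(b)-U_l(b')\big)+U_k(a')(h-h')U_l(b').
\]
By \eqref{holder} and \eqref{first}, its $L_p$ norm is at most
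\[
    16k\|h\|_\infty\|a-a'\|_p+16l\|h\|_\infty\|b-b'\|_p+4\|h-h'\|_p.
\]
Sum over $k+l=n-1$, use $\sum_{k<n}k\leq n^2/2$, and multiply by $2$.
\end{proof}

\subsection{Differences of Nemytskij operators}
We first prove the Besov estimate for $F=U_n$, keeping track of the dependence on $n$.

\begin{proposition}\label{key}
Let $a,b\in\Bs(\Rt)\cap L_\infty(\Rt)$ be self-adjoint, with $\|a\|_\infty,\|b\|_\infty\leq\frac1{2\kappa}$. Put $h=a-b$. Then for $n\geq1$,
\[
    \|U_n(a)-U_n(b)\|_{\Bs}\leq\frac{32\kappa\,8^s}{2^s-1}\,n^{s+2}\Big(\|h\|_{\Bs}+\|h\|_\infty\big(\|a\|_{\Bs}+\|b\|_{\Bs}\big)\Big).
\]
\end{proposition}
\begin{proof}
Choose the integer $m$ with $4n\leq2^m<8n$. Given $j\geq0$, put $a'=S_{j-m}a$ and $b'=S_{j-m}b$. These elements are self-adjoint, and their $L_\infty$ norms are at most $\frac12$ by \eqref{kappa}. The difference $U_n(a')-U_n(b')$ is a linear combination of the powers $(a')^r$ and $(b')^r$ with $1\leq r\leq n$, so Lemma \ref{support} gives
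\[
    \Delta_j\big(U_n(a')-U_n(b')\big)=0.
\]
It follows from \eqref{kappa} and \eqref{second} that
\begin{align*}
    &\big\|\Delta_j\big(U_n(a)-U_n(b)\big)\big\|_p\\
    &\qquad\leq32\kappa n^2\Big(\|h-S_{j-m}h\|_p+\|h\|_\infty\big(\|a-S_{j-m}a\|_p+\|b-S_{j-m}b\|_p\big)\Big).
\end{align*}
Multiply by $2^{js}$, take the $\ell_q$ norm in $j$, and apply Lemma \ref{tail} to $h$, $a$ and $b$. Since $2^{ms}\leq(8n)^s$, this gives the result.
\end{proof}

It remains to sum the Chebyshev series of $F$, which may be complex-valued.

\begin{theorem}\label{main}
Let $s>0$ and $R>0$, and let $F\in C^N(\Rl)$ for an integer $N>s+\frac52$. There is a constant $C=C(F,R,s,\kappa)$ such that, for all $p,q\in[1,\infty]$ and all self-adjoint $u,v\in\Bs(\Rt)\cap L_\infty(\Rt)$ with $\|u\|_\infty,\|v\|_\infty\leq R$,
\begin{align}
    \|F(u)-F(v)\|_\infty&\leq C\|u-v\|_\infty,\label{main_infty}\\
    \|F(u)-F(v)\|_{\Bs}&\leq C\Big(\|u-v\|_{\Bs}+\|u-v\|_\infty\big(\|u\|_{\Bs}+\|v\|_{\Bs}\big)\Big).\label{main_besov}
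\end{align}
\end{theorem}
\begin{proof}
Put $\rho=2\kappa R$, $a=u/\rho$ and $b=v/\rho$. The function $\omega\mapsto F(\rho\cos\omega)\sin\omega$ is odd, $2\pi$-periodic and of class $C^N$. Write its Fourier series as $\sum_{n\geq0}c_n\sin((n+1)\omega)$. Parseval's identity gives $\sum_n n^{2N}|c_n|^2<\infty$. Since $N-s-2>\frac12$, the Cauchy-Schwarz inequality implies that
\begin{equation}\label{coefficients}
    \sum_{n=1}^\infty n^{s+2}|c_n|<\infty.
\end{equation}
In particular the Fourier series converges uniformly. Dividing by $\sin\omega$, we obtain $F(\rho t)=\sum_nc_nU_n(t)$ uniformly on $[-\frac12,\frac12]$. Hence
\begin{equation}\label{expansion}
    F(u)-F(v)=\sum_{n=1}^\infty c_n\big(U_n(a)-U_n(b)\big)
\end{equation}
in $L_\infty(\Rt)$, and \eqref{main_infty} follows from \eqref{first} with $p=\infty$.

By \eqref{first} the series also converges absolutely in $L_p(\Rt)$. The sum is the same, as both spaces embed in $\Sc'(\Rt)$. We may therefore apply $\Delta_j$ to \eqref{expansion} term by term, and the triangle inequalities in $L_p$ and $\ell_q$ give
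\[
    \|F(u)-F(v)\|_{\Bs}\leq\sum_{n=1}^\infty|c_n|\,\|U_n(a)-U_n(b)\|_{\Bs}.
\]
Proposition \ref{key} and \eqref{coefficients} now yield \eqref{main_besov}.
\end{proof}

\begin{corollary}[{\cite[Theorems 6.8 and 6.9]{McD}}]\label{mcdonald}
Let $s>0$, $p,q\in[1,\infty]$ and $F\in C^\infty(\Rl)$. If $u,v\in\Bs(\Rt)\cap L_\infty(\Rt)$ are self-adjoint, then $F(u)-F(0)$ and $F(u)-F(v)$ belong to $\Bs(\Rt)\cap L_\infty(\Rt)$. If $\|u\|_{\Bs\cap L_\infty},\|v\|_{\Bs\cap L_\infty}\leq R$, then
\[
    \|F(u)-F(v)\|_{\Bs\cap L_\infty}\leq C(1+2R)\|u-v\|_{\Bs\cap L_\infty}.
\]
\end{corollary}
\begin{proof}
Add \eqref{main_infty} and \eqref{main_besov}. For the assertion about $F(u)-F(0)$, take $v=0$.
\end{proof}

\subsection{The role of the $L_\infty$ norm}
For completeness we derive the two special cases noted after \cite[Theorem 6.9]{McD}. This uses three further standard facts.
\begin{enumerate}[{\rm (i)}]
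    \item If $\det(\theta)\neq0$, the Stone-von Neumann theorem identifies $L_\infty(\Rt)$ with the algebra of all bounded operators on $L_2(\Rl^{d/2})$, and $\tau$ with a multiple of the operator trace.
    \item The space $\Sc(\Rt)$ is dense in $L_1(\Rt)$ \cite[Proposition 3.14]{MSX}.
    \item A linear map with norms $M_1$ from $L_1$ to $L_\infty$ and $M_\infty$ from $L_\infty$ to $L_\infty$ has norm at most $M_1^{1/p}M_\infty^{1-1/p}$ from $L_p$ to $L_\infty$ \cite[Section 2]{PX}.
\end{enumerate}

\begin{corollary}\label{no_linfty}
Let $s>0$, $p,q\in[1,\infty]$ and $F\in C^\infty(\Rl)$. If $s>d/p$ or $\det(\theta)\neq0$, then $u\mapsto F(u)-F(0)$ is locally Lipschitz from the self-adjoint part of $\Bs(\Rt)$ to $\Bs(\Rt)$.
\end{corollary}
\begin{proof}
By Corollary \ref{mcdonald} it suffices to show that $\|u\|_\infty\lesssim\|u\|_{\Bs}$. If $\det(\theta)\neq0$, then $\|u\|_\infty\lesssim_\theta\|u\|_p$ by (i), and Lemma \ref{tail} applies.

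Now let $s>d/p$. For $f\in\Sc(\Rl^d)$ we have $(2\pi)^df(\xi)=\tau(\lt(f)\lt(-\xi))$, so $|f(\xi)|\leq\|\lt(f)\|_1$. Consequently
\[
    \|S_j\lt(f)\|_\infty\leq\int_{\Rl^d}|\varphi(2^{-j}\xi)f(\xi)|\,d\xi\lesssim2^{jd}\|\lt(f)\|_1,\quad j\geq0.
\]
By (ii), (iii) and \eqref{kappa}, it follows that $\|S_j\|_{L_p\to L_\infty}\lesssim2^{jd/p}$. Since $\Delta_j=S_{j+1}\Delta_j$,
\[
    \|u\|_\infty\leq\sum_{j=0}^\infty\|\Delta_ju\|_\infty\lesssim\sum_{j=0}^\infty2^{j(d/p-s)}\|u\|_{\Bs}\lesssim\|u\|_{\Bs}.\qedhere
\]
\end{proof}

\begin{remark}\label{counterexample}
The term containing $\|u-v\|_\infty$ cannot be removed from \eqref{main_besov}, even on bounded subsets of $\Bs\cap L_\infty$. Take $\theta=0$, $0<s<d/p$ and $F(t)=t^2$. Let $g\neq0$ be a real Schwartz function with Fourier support in the unit ball. For a large integer $k$, put
\[
    j=\lfloor kd/(sp)\rfloor,\qquad h(x)=g(2^kx),\qquad w(x)=h(x)\cos(2^jx_1).
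\]
As $k\to\infty$ we have $j-k\to\infty$ and $\|h\|_{\Bs}\lesssim2^{k(s-d/p)}\to0$. The functions $w$ and $wh$ have Fourier support in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, and their $L_p$ norms are comparable to $2^{-kd/p}$. Their Besov norms are thus comparable to $2^{js-kd/p}$, and hence to $1$. So $u=w+h$ and $v=w-h$ stay bounded in $\Bs\cap L_\infty$ and $\|u-v\|_{\Bs}\to0$, while $\|u^2-v^2\|_{\Bs}=4\|wh\|_{\Bs}$ is bounded away from zero.
\end{remark}

\end{document}
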